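\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Sharp Edgeworth expansions of every order for posterior densities in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the accuracy of the formal Edgeworth expansion of a posterior distribution as a joint function of the sample size $n$, the dimension $p$ of the model, the dimension $q$ of a smooth parameter of interest, and the order $k$. Under local bounds on $k+2$ derivatives of the log posterior and a tail condition, the total variation error is at most $\{C(q+k)^2/(kn)\}^{k/2}$ for all $p\le cn$, and there is a corresponding uniform bound for the density. The constants do not depend on $n$, $p$, $q$ or $k$, and the bound is attained up to the value of $C$. In particular, the rate $n^{-k/2}$ given by Kolassa and Kuffner for a scalar parameter persists with $cn$ nuisance parameters. The expansion also remains valid beyond the regime $q^2\ll n$ if about $q^2/n$ terms are kept, and for analytic models it approximates the whole posterior with exponentially small error when $p$ is proportional to $n$. We also prove dimension-free bounds on posterior cumulants of every order.
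\end{abstract}

\section{Introduction}

An Edgeworth series corrects a Gaussian density by Hermite polynomials whose coefficients are cumulants. For a posterior distribution, the formal version of the series is centered at the posterior mean, scaled by the posterior covariance, and built from the exact posterior cumulants. Its validity was the subject of \citet{KK}. Their main theorem concerns a model with one scalar parameter, and states that for fixed $k$ the series with $k-1$ correction terms approximates the posterior density with uniform error $O(n^{-k/2})$. It rests on a lemma about the order of the posterior cumulants. In the 2017 arXiv version, to which our references are keyed, that lemma covers cumulants of orders three to five, and the authors remark that they can verify the required cancellations only one order at a time.

Three questions remain. Does the expansion survive a large number of nuisance parameters? How does its error depend on the dimension of the parameter of interest? How many terms should be kept? Work on other posterior expansions suggests serious limits. At any fixed order, additive expansions about the mode require $p^2\ll n$, where $p$ is the dimension of the model \citep{Kat}. The widest range known to us is that of \citet{KatKat}, who use polynomial changes of variables to obtain error $p^{L+1}/n^L$ for each fixed $L$. None of these bounds tends to zero when $p$ is proportional to $n$.

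We answer the three questions with one inequality. Let $\vartheta$ be a standardized $q$-dimensional parameter of interest, and let $e_k$ be its formal Edgeworth density with $k-1$ correction terms. If the smoothness constant of the model is bounded and $p\le cn$, then
\begin{equation}\label{eq:intro}
\sup_A\Bigl|\Prob(\vartheta\in A\mid\text{data})-\int_Ae_k\Bigr|
\le\Bigl\{\frac{C(q+k)^2}{kn}\Bigr\}^{k/2}
\end{equation}
whenever the quantity in braces is small, with $C$ independent of $n$, $p$, $q$ and $k$. The dimension $p$ does not appear in the bound. For linear parameters under global regularity conditions, $p$ is not restricted at all. For fixed $k$ the error is $O\{(q^2/n)^{k/2}\}$. If $k$ is allowed to grow, the error is at most $2^{-k}$ throughout a window $C_1q^2/n\le k\le n/C_1$, which is nonempty even when $q$ is a small multiple of $n$.

This paper makes three contributions. We bound the invariant posterior cumulants of every order, uniformly in the dimension (Theorem~\ref{thm:cum}). We prove \eqref{eq:intro} and its counterpart for the density (Theorem~\ref{thm:main}), and deduce bounds on the relative error. Finally, we show that \eqref{eq:intro} and both ends of the window are sharp up to constants (Theorem~\ref{thm:sharp}). The last two sections compare these results with earlier expansions and give examples, one of which shows that $k+2$ derivatives are needed.

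\section{Background}

\subsection{Posterior Expansions}

Classical posterior expansions are centered at the mode or at the maximum likelihood estimate, and are derived by Taylor expansion or Laplace's method \citep{Johnson,TK,KTK} or by Stein's identity \citep{Weng}. \citet{WN} give cumulant and Edgeworth expansions for smooth functions of a parameter of fixed dimension. Like \citet{KK}, we treat the data as fixed. Our bounds are nonasymptotic, so they apply on any event on which the conditions hold.

\subsection{Formal Edgeworth Expansions}

For a tensor $T$ of order $j$, write $T[z^j]=T[z,\dots,z]$, let $\|T\|$ be its norm as a multilinear form, and let $\|T\|_F$ be its Frobenius norm. If $T$ is symmetric, then $\|T\|=\sup_{|\xi|=1}|T[\xi^j]|$ \citep{Banach}; this extends to vector-valued forms by taking inner products. A tensor of order three on $\R^q$ satisfies $\|T\|_F\le q\|T\|$.

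Let $\vartheta\in\R^q$ have mean zero, identity covariance and cumulant tensors $\kappa_j$. Define polynomials $b_r$ and $Q_m$ by
\[
b_r(z)=\frac{\kappa_{r+2}[z^{r+2}]}{(r+2)!},\qquad
\exp\Bigl\{\sum_{r\ge1}s^rb_r(z)\Bigr\}=\sum_{m\ge0}s^mQ_m(z).
\]
The \emph{Hermite version} of a polynomial is obtained by replacing each monomial $z^\alpha$ by the Hermite polynomial $\He_\alpha(y)$. Let $E_m$ be the Hermite version of $Q_m$, and let $\phi$ be the density of $Z\sim N(0,I_q)$. The formal Edgeworth density of order $k$ is
\begin{equation}\label{eq:ek}
e_k=\phi\,(E_0+E_1+\dots+E_{k-1}).
\end{equation}
It uses cumulants up to order $k+1$. For $q=1$, for example,
\[
e_3=\phi\,(1+\kappa_3\He_3/6+\kappa_4\He_4/24+\kappa_3^2\He_6/72).
\]
Since $\E\,\He_\alpha(z+Z)=z^\alpha$, the map $P\mapsto\E P(z+Z)$ takes the Hermite version of a polynomial back to that polynomial. This is the transform of \citet{Barg}, restricted to real $z$.

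\subsection{Log-concave and Gaussian Inequalities}

We use three groups of standard facts. Norms $\|\cdot\|_m$ are $L^m$ norms, taken with respect to $\phi$ when the argument is a function on $\R^q$.

\begin{itemize}
\item[(F1)] Let $X\in\R^d$ have density proportional to $e^{-U}$, where $\Lambda^{-1}I\le\nabla^2U\le\Lambda I$. Its marginal and conditional densities then satisfy the same bounds. Moreover $\Lambda^{-1}I\le\cov X\le\Lambda I$, $\var F(X)\le\Lambda\E|\nabla F(X)|^2$, and $\E e^{\langle z,X-\E X\rangle}\le e^{\Lambda|z|^2/2}$. If $x_*$ minimizes $U$, then $\E|X-x_*|^2\le\Lambda d$ and $\Prob\{|X-x_*|>(\Lambda d)^{1/2}+s\}\le e^{-s^2/(2\Lambda)}$. See \citet{BL} and \citet{BGL}.
\item[(F2)] For locally Lipschitz $F$ of polynomial growth, convex $\Gamma$, and an independent copy $Z'$ of $Z$, we have $\E\,\Gamma\{F(Z)-\E F(Z)\}\le\E\,\Gamma\{\frac\pi2\langle\nabla F(Z),Z'\rangle\}$ \citep{Pisier}.
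\item[(F3)] A polynomial $P$ of degree at most $m$ satisfies $\|P\|_4\le3^{m/2}\|P\|_2$, and hence $\|P\|_2\le3^m\|P\|_1$ \citep{Janson}. Mehler's formula at parameter $1/2$ and the Cauchy--Schwarz inequality give $|P(y)|\le2^{m/2}(4/3)^{q/4}e^{|y|^2/6}\|P\|_2$.
\end{itemize}

\section{Main results}

Write the posterior density of $\theta\in\R^p$ as a multiple of $\exp\{-nv(\theta)\}$. Thus $-nv$ is the sum of the loglikelihood and the log prior, and $v=\infty$ off the parameter space. Let $\hat\theta$ be a stationary point of $v$ with positive definite Hessian $H$. The parameter of interest is a measurable function $\psi(\theta)\in\R^q$ whose derivative at $\hat\theta$ has rank $q$. We study
\[
\vartheta=\Sigma^{-1/2}(\psi-\mu),
\]
where $\mu$ and $\Sigma$ are the posterior mean and covariance of $\psi$. Probabilities involving $\theta$ are posterior probabilities.

An invertible affine change of $\psi$ only rotates $\vartheta$, so we may assume that $\psi(\hat\theta)=0$ and $\nabla\psi(\hat\theta)H^{-1}\nabla\psi(\hat\theta)^\top=I_q$. Given a smoothness constant $M>0$, put
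\[
t=MH^{1/2}(\theta-\hat\theta),\qquad u(t)=M^2\{v(\theta)-v(\hat\theta)\},\qquad N=n/M^2,\qquad\eps=N^{-1/2}.
\]
The posterior density of $t$ is proportional to $e^{-Nu(t)}$, and $\nabla^2u(0)=I$. After a rotation of $t$, we have $M\psi=(t_1,\dots,t_q)+h(t)$ with $h(0)=0$ and $\nabla h(0)=0$. Let $B=\{|t|\le r_0\}$, where $r_0\le1/24$ is an absolute constant fixed in the proof of Lemma~\ref{lem:core}. For a given order $k$, we assume either a local or a global condition.

\medskip\noindent\textbf{Condition L.}
\begin{itemize}
\item[(L1)] On $\{|t|<1\}$, $u$ is $C^{k+2}$ and $h$ is $C^{k+3}$, with $\|\nabla^ju\|\le j!$ for $3\le j\le k+2$ and $\|\nabla^jh\|\le j!$ for $2\le j\le k+3$.
\item[(L2)] $\E\{(1+M|\psi|)^{k+2};\,t\notin B\}\le e^{-\tau N}$ for a constant $\tau>0$.
\item[(L3)] $p\le c_0N$.
\end{itemize}

\noindent\textbf{Condition G.} The parameter $\psi$ is linear. On all of $\R^p$, $u$ satisfies the bounds in (L1) and $\Lambda^{-1}I\le\nabla^2u\le\Lambda I$. The dimension $p$ is arbitrary. In this case we set $B=\R^p$.

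\medskip
In the original coordinates, the bound on $u$ reads $|\nabla^jv(\theta)[\xi^j]|\le j!M^{j-2}(\xi^\top H\xi)^{j/2}$. Condition L does not require the posterior to be log-concave. Simple sufficient conditions for (L2) are given in \S\,\ref{sec:tail}. The range (L3) is optimal up to its constant: (L1) gives $\Prob(t\in B)\le r_0^pe^{3N/2}$, so (L2) is possible only if $p=O(N)$.

Positive constants $c$, $C$ and $c_0$ depend only on $\tau$ under Condition L, and only on $\Lambda$ under Condition G. The values of $c$ and $C$ change from line to line, and $c_0$ is chosen last, sufficiently small. We always have $1\le k\le c_0N$. Consequently $e^{-cN}$ absorbs factors such as $N^C$, $C^k$ and $e^{\sqrt{kN}}$ at the cost of decreasing $c$, and
\begin{equation}\label{eq:absorb}
e^{-cN}\le(\eps\sqrt l)^l\qquad(1\le l\le k).
\end{equation}

\subsection{The Order of Posterior Cumulants}

\begin{theorem}\label{thm:cum}
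Assume Condition L or G, with $1\le k\le c_0N$. Then the cumulants of $\vartheta$ satisfy
\[
\|\kappa_j\|\le j!\,(C/N)^{(j-2)/2},\qquad3\le j\le k+2.
\]
\end{theorem}

The proof uses three lemmas. The first replaces the posterior by a strongly log-concave distribution, in coordinates that make $\psi$ linear.

\begin{lemma}\label{lem:core}
There are a random vector $X\in\R^p$ and an affine function $Y\in\R^q$ of its first $q$ coordinates, whose linear part has singular values in $[c,C]$, with the following properties.
\begin{itemize}
\item[(i)] The density of $X$ is proportional to $e^{-U}$, where $\Lambda^{-1}I\le\nabla^2U\le\Lambda I$, and $\Lambda=2$ under Condition L.
\item[(ii)] $\|\nabla^ju\|$-type bounds hold for $U$: on an open set $\mathcal D$, $U$ is $C^{k+2}$ and $\|\nabla^jU\|\le j!(C\eps)^{j-2}$ for $3\le j\le k+2$.
\item[(iii)] Under Condition G, $\mathcal D=\R^p$ and $Y$ has the law of $\vartheta$. Under Condition L, $\mathcal D=\{|x|<R\}$ with $R=r_0\sqrt N/2$, and $|\nabla U(0)|\le C\sqrt p$. Moreover, the law of $\vartheta$ given $t\in B$ is the law of $Y$ given $X\in B'$, for a set $B'\supset\mathcal D$.
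\item[(iv)] $\int(1+\eps|y|)^{k+2}\,d|\law(\vartheta)-\law(Y)|\le e^{-cN}$. In particular, $|\E Y|+\|\cov Y-I\|\le e^{-cN}$.
\end{itemize}
\end{lemma}

\begin{proof}
Under Condition G, take $X=\sqrt N\,t$ and $Y=\vartheta$. Now assume Condition L, and let $\Phi(t)=t+(h(t),0)$. On $\{|t|\le1/4\}$ we have $\|\nabla\Phi-I\|\le1/2$. Hence $\Phi$ is injective there, its inverse $\Psi$ is defined on $\{|s|<1/8\}$, and
\[
\{|s|\le r_0/2\}\subset\Phi(B)\subset\{|s|\le2r_0\}.
\]
For a unit vector $\xi$, let $\Psi_j$ be the Taylor coefficients of $\sigma\mapsto\Psi(s+\sigma\xi)$. Expanding $\Phi\circ\Psi=\mathrm{id}$ gives $|\Psi_1|\le2$ and
\[
|\Psi_j|\le2\sum_{m\ge2}\ \sum_{j_1+\dots+j_m=j}|\Psi_{j_1}|\cdots|\Psi_{j_m}|,\qquad2\le j\le k+2.
\]
So $|\Psi_j|$ is at most the $j$th coefficient of the solution of $\Xi(\sigma)=2\sigma+2\sum_{m\ge2}\Xi(\sigma)^m$ with $\Xi(0)=0$. This solution is analytic near zero by the implicit function theorem, so $|\Psi_j|\le C^j$.

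Composing with the same majorant shows that the $j$th Taylor coefficients of $u\circ\Psi$, and of the $q\times q$ matrix $(\partial_{1:q}h)\circ\Psi$, are at most $C^j$. Expanding $\log\det$ as the trace of a logarithm then bounds those of $\log\det\nabla\Phi\circ\Psi$ by $qC^j$. These constants are absolute.

Given $t\in B$, the vector $s=\Phi(t)$ has density proportional to $e^{-Nu_1}$ on $\Phi(B)$, where
\[
u_1=u\circ\Psi+N^{-1}\log\det\nabla\Phi\circ\Psi.
\]
Put $F=u_1-|s|^2/2$. Then $F(0)=0$, $|\nabla F(0)|+\|\nabla^2F(0)\|\le Cq/N$, and $\|\nabla^jF\|\le j!C^j$ for $3\le j\le k+2$. If $q/N\le r_0^2$, it follows that $\|\nabla^jF\|\le Cr_0^{3-j}$ on $\{|s|<3r_0\}$ for $j=0,1,2$. Let $\chi$ be a fixed smooth function equal to one on $[0,2]$ and to zero on $[5/2,\infty)$, and put
\[
u_2(s)=|s|^2/2+\chi(|s|/r_0)F(s).
\]
Then $\|\nabla^2u_2-I\|\le Cr_0$, and we fix $r_0$ so that this is at most $1/2$. Take $U(x)=Nu_2(\eps x)$ and $B'=\sqrt N\,\Phi(B)$. This gives (i), (ii) and $|\nabla U(0)|\le C\eps q\le C\sqrt p$.

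The first $q$ coordinates of $\sqrt N\,\Phi(t)$ equal $\sqrt n\,\psi$. So $\sqrt n\,\psi$ given $t\in B$ has the same law as $X_{1:q}$ given $X\in B'$, and this law is supported in $\{|y|\le\sqrt N\}$. By (F1) and (L3),
\[
\E\{(1+\eps|X|)^{k+2};|X|\ge R\}\le e^{-cN}.
\]
Together with (L2), this proves the integral bound in (iv) for the pair $\sqrt n\,\psi$ and $X_{1:q}$. Their means and covariances therefore differ by at most $e^{-cN}$. Define $Y$ by applying to $X_{1:q}$ the affine map that takes $\sqrt n\,\psi$ to $\vartheta$. By (F1), its singular values lie in $[c,C]$ and its shift is at most $C\sqrt p$. The remaining claims follow.
\end{proof}

The next lemma removes the dimension $p$. It shows that integrating out nuisance parameters preserves derivative bounds of every order, up to an exponentially small error. Dimension-free estimates of this kind go back to \citet{HS}, and differentiating coupled Langevin diffusions is the method of \citet{MG}. Here we need to control the growth in the order of the derivative, and to do so from local assumptions.

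\begin{lemma}\label{lem:marg}
Let $e^{-W}$ be the density of $Y$, or of $\langle\xi,Y\rangle$ for a unit vector $\xi$. Then $cI\le\nabla^2W\le CI$. On a ball $\{|y|\le c\sqrt N\}$ there is a $C^{k+1}$ map $g$ such that
\[
|\nabla W-g|\le e^{-cN},\qquad\|\nabla g\|\le C,\qquad\|\nabla^jg\|\le j!(C\eps)^{j-1}\quad(2\le j\le k+1).
\]
\end{lemma}

\begin{proof}
The Hessian bounds follow from (F1). After a rotation of $\R^p$ and an affine change of bounded distortion, it suffices to write $x=(y,w)$ and to treat the marginal density of $y$ on a ball $|y-y_0|\le c\sqrt N$. Under Condition L the center satisfies $|y_0|\le C\sqrt p$. Let $\nu_y$ be the conditional law of $w$, so that $\nabla W(y)=\int\nabla_yU(y,w)\,\nu_y(dw)$.

For each $y$, let $w_T(y)$, $T\ge0$, solve
\[
dw_T=-\nabla_wU(y,w_T)\,dT+\sqrt2\,d\mathsf B_T,
\]
with one Brownian motion $\mathsf B$ and one initial value $w_0\sim\nu_{y_0}$ for all $y$. The process $w_T(y_0)$ is stationary. The difference of two solutions satisfies an ordinary differential equation, and strong convexity gives
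\begin{equation}\label{eq:couple}
|w_T(y)-w_T(y_0)|\le\Lambda^2|y-y_0|.
\end{equation}
Solutions with the same $y$ and different initial values contract at rate $1/\Lambda$. Letting $T\to\infty$ in \eqref{eq:couple} therefore bounds the Wasserstein distance between $\nu_y$ and $\nu_{y_0}$ by $\Lambda^2|y-y_0|$. Using the contraction again, up to time $N$,
\begin{equation}\label{eq:mix}
|\E\nabla_yU(y,w_N(y))-\nabla W(y)|\le\Lambda^3e^{-N/\Lambda}|y-y_0|\le e^{-cN}.
\end{equation}

Under Condition G, let $\Omega$ be the whole probability space. Under Condition L, let
\[
\Omega=\Bigl\{\sup_{T\le N}|w_T(y_0)|\le R/2\Bigr\}.
\]
In this case the mode of $\nu_{y_0}$ has norm at most $C\sqrt p$, so $\Prob\{|w_T(y_0)|>R/100\}\le e^{-cN}$ for each $T$. The probability that $\mathsf B$ moves by more than $R/100$ during a unit time interval is also at most $e^{-cN}$. Gronwall's inequality on unit intervals and a union bound give $\Prob(\Omega^c)\le e^{-cN}$.

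By \eqref{eq:couple}, on $\Omega$ the points $(y,w_T(y))$ stay in $\mathcal D$ for all $T\le N$ and all $y$ in the ball. Define
\[
g(y)=\E\{\nabla_yU(y,w_N(y))\mid\Omega\}.
\]
Under Condition L the integrand has $L^2$ norm at most $C\sqrt N$. Hence \eqref{eq:mix} and the Cauchy--Schwarz inequality give $|g-\nabla W|\le e^{-cN}$.

The event $\Omega$ does not depend on $y$, and on it $w_T(y)$ is $C^{k+1}$ in $y$. Fix a unit vector $\xi$, and let $x_j(T)$ be the Taylor coefficients of $\sigma\mapsto(y+\sigma\xi,w_T(y+\sigma\xi))$. Then $|x_1|\le1+\Lambda^2$. For $j\ge2$, the $j$th coefficient of $\nabla U$ along this curve is $\nabla^2U\,x_j+F_j$, where
\[
F_j=\sum_{m=2}^j\frac1{m!}\sum_{j_1+\dots+j_m=j}\nabla^{m+1}U[x_{j_1},\dots,x_{j_m},\cdot\,].
\]
Also $x_j=(0,\zeta_j)$, where $\dot\zeta_j=-\nabla^2_{ww}U\,\zeta_j-(F_j)_w$ and $\zeta_j(0)=0$. Therefore
\[
\sup_T|x_j|\le\Lambda\sup_T|F_j|\le\Lambda\sum_{m=2}^j(m+1)(C\eps)^{m-1}\sum_{j_1+\dots+j_m=j}\ \prod_{i=1}^m\sup_T|x_{j_i}|.
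\]
By induction, $|x_j|$ and $\Lambda|F_j|$ are at most $(C\eps)^{j-1}\Xi_j$. Here $\Xi_j$ is the $j$th coefficient of the analytic solution of
\[
\Xi(\sigma)=(1+\Lambda^2)\sigma+\Lambda\sum_{m\ge2}(m+1)\Xi(\sigma)^m,\qquad\Xi(0)=0,
\]
so $\Xi_j\le C^j$. These bounds are deterministic. We may thus differentiate under the conditional expectation, which gives the bounds on $g$.
\end{proof}

\begin{lemma}\label{lem:cgf}
For a unit vector $\xi$, let $K_\xi(s)=\log\E e^{s\langle\xi,Y\rangle}$. Then
\begin{align}
|K_\xi^{(j)}(s)|&\le j!(C\eps)^{j-2}&&(3\le j\le k+2,\ |s|\le c\sqrt N),\label{eq:K1}\\
|K_\xi^{(j)}(0)-\kappa_j[\xi^j]|&\le j!\,k^{-j/2}e^{-cN}&&(1\le j\le k+2).\label{eq:K2}
\end{align}
\end{lemma}

\begin{proof}
Let $e^{-W}$ be the density of $\langle\xi,Y\rangle$. Fix $1\le l\le k$, and let $y_s$ minimize $W(y)-sy$, so that $|y_s|\le C(1+|s|)$. Put $\bar W(x)=W(y_s+x)-W(y_s)-sx$. Lemma~\ref{lem:marg} and Taylor's formula for $g$ give, for $|x|\le\rho=c\sqrt N$,
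\[
|\bar W(x)-P(x)|\le(C\eps)^l|x|^{l+2}+e^{-cN},\qquad P(x)=\frac{\beta x^2}2+\sum_{i=3}^{l+1}p_ix^i,
\]
with $|p_i|\le(C\eps)^{i-2}$ and $\beta=g'(y_s)$. Comparing the increments of $g$ and $W'$ over a unit interval shows that $c\le\beta\le C$. Decrease the constant in $\rho$ so that $|P''(x)-\beta|\le\beta/100$ for complex $|x|\le2\rho$.

Consider first $A(z)=\int_{-\rho}^\rho e^{zx-P(x)}dx$, for complex $|z|\le\beta\rho/10$. By the contraction principle, $P'(x)=z$ has a unique solution $x_z$ with $|x_z|\le\rho/8$. It is holomorphic in $z$ and satisfies $|x_z|\le C|z|$. With $S(z)=zx_z-P(x_z)$, we have $|S(z)|\le C|z|^2$ and
\[
zx-P(x)=S(z)-\tfrac12\beta(x-x_z)^2(1+\eta),\qquad|\eta|\le1/100,
\]
for $|x|\le2\rho$, where $\eta$ depends on $x$ and $z$.

Move the path of integration to the horizontal line through $x_z$. After division by $e^{S(z)}$, the two vertical segments contribute at most $e^{-cN}$, and the horizontal segment differs from $(2\pi/\beta)^{1/2}$ by at most a tenth of that value. Thus $A$ has no zeros in this disc, and $|\log A(z)|\le C(1+|z|^2)$. By Cauchy's estimate, the coefficient of $z^{l+2}$ in $\log A$ is at most $CN(c\sqrt N)^{-l-2}\le(C\eps)^l$.

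Now let $\bar A(z)=\int_\R e^{zx-\bar W(x)}dx$. Both $\bar W$ and, on $[-\rho,\rho]$, $P$ are at least $cx^2$. So for $|z|\le\sqrt l$, using \eqref{eq:absorb},
\[
|\bar A(z)-A(z)|\le\int_\R e^{\sqrt l|x|-cx^2}\bigl\{(C\eps)^l|x|^{l+2}+e^{-cN}+\ind_{|x|>\rho}\bigr\}\,dx\le(C\eps\sqrt l)^l.
\]
Since $|A|\ge e^{-Cl}$ on this disc, $|\bar A/A-1|\le(C\eps\sqrt l)^l\le1/2$. Cauchy's estimate bounds the coefficient of $z^{l+2}$ in $\log(\bar A/A)$ by $(C\eps)^l$. The functions $\log\bar A(z)$ and $K_\xi(s+z)$ differ by an affine function of $z$, so \eqref{eq:K1} follows with $j=l+2$.

The case $l=k$, $s=0$ also shows that $|\E e^{z\langle\xi,Y\rangle}|\ge e^{-Ck}$ for complex $|z|\le\sqrt k$. On that disc, Lemma~\ref{lem:core}(iv) bounds
\[
\Delta(z)=\sum_{i\le k+2}\frac{z^i}{i!}\bigl(\E\langle\xi,\vartheta\rangle^i-\E\langle\xi,Y\rangle^i\bigr)
\]
by $e^{\sqrt{kN}}e^{-cN}$. Hence $\log\{1+\Delta(z)/\E e^{z\langle\xi,Y\rangle}\}$ is holomorphic there and bounded by $e^{-cN}$. For $j\le k+2$, its $j$th coefficient is $\{\kappa_j[\xi^j]-K_\xi^{(j)}(0)\}/j!$. Cauchy's estimate gives \eqref{eq:K2}.
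\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cum}]
By \eqref{eq:absorb} with $l=j-2$, we have $k^{-j/2}e^{-cN}\le\eps^{j-2}$. Combine \eqref{eq:K1} at $s=0$ with \eqref{eq:K2}, and take the supremum over $\xi$.
\end{proof}

\begin{remark}
The proof never expands cumulants in moments, so no cancellation has to be checked. The bound has the form of the Statulevi\v cius condition familiar from sums of independent variables \citep{SS}.
\end{remark}

\subsection{Validity of the Edgeworth expansion for the posterior density}

The small parameter of the expansion is
\[
\delta=\delta_k=\frac{q+k}{\sqrt{kN}}.
\]
Note that $q+k\le\delta^2N$, $\eps\sqrt k\le\delta$ and $\eps^2(q+k)^2=k\delta^2$. By \eqref{eq:absorb}, $e^{-cN}\le\delta^k$.

\begin{theorem}\label{thm:main}
Assume Condition L or G, with $k\ge2$ and $\delta\le c_0$. Then
\begin{equation}\label{eq:tv}
\sup_A\Bigl|\Prob(\vartheta\in A)-\int_Ae_k\Bigr|\le(C\delta)^k,
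\end{equation}
where the supremum is over Borel sets. The measure $\Prob(\vartheta\in\cdot\,,\ t\in B)$ has a density $f_B$, and
\begin{equation}\label{eq:sup}
\sup_{y\in\R^q}|f_B(y)-e_k(y)|\le(C\delta)^k.
\end{equation}
The bound \eqref{eq:sup} holds for the full posterior density of $\vartheta$ under Condition G. It does so under Condition L if $\Prob(\vartheta\in\cdot\,,\ t\notin B)$ has a density bounded by $e^{-\tau N}$.
\end{theorem}

We will expand both the density and the moment generating function, and then compare the two polynomials. One lemma handles both expansions. Its use of Gaussian concentration for the cubic term follows \citet{Kat}.

Put $\lambda(y)=q+k+|y|^2$. Call $a=a_1+\dots+a_k$ \emph{admissible} if, for a constant $C_*$, the following hold:
\begin{itemize}
\item $a_r$ is a polynomial of degree at most $r+2$ for $r<k$;
\item $|a_r|\le(C_*\eps)^r\lambda^{1+r/2}$ on $\R^q$ for $r\le k$;
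\item $a_1(y)=\alpha+\langle\beta,y\rangle+y^\top Sy+T[y^3]$, where
\begin{equation}\label{eq:adm}
|\alpha|+|\tr S|\le C_*\eps^2q^2,\quad|\beta|\le C_*\eps q,\quad\|S\|\le C_*\eps\sqrt q,\quad\|T\|\le C_*\eps.
\end{equation}
\end{itemize}
Let $[e^a]$ be the sum of the coefficients of $s^0,\dots,s^{k-1}$ in $\exp(\sum_rs^ra_r)$. It is a polynomial of degree at most $3k-3$.

\begin{lemma}\label{lem:exp}
Let $a$ be admissible, and let $\rho=c'\sqrt N$ for a fixed, sufficiently small $c'>0$. If $\delta$ is small enough, then for $0\le\sigma\le\sqrt2$,
\begin{equation}\label{eq:L2}
\bigl\|(e^a\ind_{|\cdot|\le\rho}-[e^a])(\sigma Z)\bigr\|_2\le(C\delta)^k,\qquad\bigl\|[e^a](\sigma Z)\bigr\|_4\le C^k.
\end{equation}
Moreover, $|e^a-[e^a]|\le(C\delta)^ke^{\lambda/4}$ on $\{|y|\le\rho\}$. The constants may depend on $C_*$ and $c'$.
\end{lemma}

\begin{proof}
Put $D=|a_1|/k+2C_*\eps\lambda/\sqrt k$. For complex $|s|\le1/D$ we have $|sa_1|\le k$ and
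\[
\sum_{r\ge2}|s^ra_r|\le\lambda\sum_{r\ge2}\{k/(4\lambda)\}^{r/2}\le k/2.
\]
So the coefficient of $s^m$ in $\exp(\sum_rs^ra_r)$ is at most $e^{2k}D^m$. If $D\le1/2$, sum these bounds over $m\ge k$. If $D>1/2$, bound $e^a$ and $[e^a]$ separately. In both cases,
\begin{equation}\label{eq:point}
|e^a-[e^a]|\le(CD)^k(1+e^a),\qquad|[e^a]|\le C^k(1+D)^k.
\end{equation}
On the ball, $C_*\eps\sqrt\lambda\le1/9$, so $|a|\le\lambda/8$. Also $D\le C\eps\lambda^{3/2}/k$ and $\lambda^{3k/2}\le(Ck)^{3k/2}e^{\lambda/8}$. This proves the pointwise claim.

By \eqref{eq:adm}, $|\nabla a_1|\le C\eps\lambda$. Also $|\E a_1(V)|\le Ck\delta$ for every rotation-invariant $V$ with a third moment and $\E|V|^2\le2q$. Since $\|\lambda(\sigma Z)\|_{4k}\le C(q+k)$, (F2) gives
\[
\|a_1(\sigma Z)\|_{4k}\le Ck\delta+C\sqrt k\,\eps(q+k)\le Ck\delta.
\]
Therefore $\|D(\sigma Z)\|_{4k}\le C\delta$, and the second bound in \eqref{eq:L2} follows from \eqref{eq:point}.

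Next let $V$ be the nearest point to $\sigma Z$ in the ball, and let $\zeta=(|\sigma Z|-\sqrt{2q})_+$. For any fixed $C$ and small enough $c'$,
\[
C\eps^2\lambda(V)^2\le C'k\delta^2+C'\eps^2\rho^2\zeta^2\le C'k+\zeta^2/8.
\]
Since $\Prob(\zeta>s)\le e^{-s^2/4}$, we obtain $\E\exp\{C\eps^2\lambda(V)^2\}\le e^{C'k}$. The projection onto the ball is $1$-Lipschitz, so (F2) gives
\[
\E e^{8a_1(V)}\le e^{Ck\delta}\,\E\exp\{C\eps^2\lambda(V)^2\}\le e^{Ck}.
\]
On the ball, $\sum_{r\ge2}|a_r|\le C\eps^2\lambda^2$. By the Cauchy--Schwarz inequality, $\E e^{4a(V)}\le e^{Ck}$. Now \eqref{eq:point} and H\"older's inequality bound the contribution of the ball to the first norm in \eqref{eq:L2} by $(C\delta)^k$. Its complement contributes at most $C^k\Prob(|\sigma Z|>\rho)^{1/4}\le e^{-cN}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e^{-W}$ be the density of $Y$, and put $\omega=e^{-W}/\phi$. Let $\rho$ be a small constant multiple of $\sqrt N$.

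\emph{Step 1: on $\{|y|\le\rho\}$, $\log\omega$ equals an admissible function.} Write the Taylor polynomial of the map $g$ of Lemma~\ref{lem:marg} as $g_0+Jy+\sum_{j=2}^kg_j(y)$, with $g_j$ homogeneous of degree $j$. Integration along rays gives $\log\omega=a_1+\dots+a_k$ on the ball, where $\alpha=\log\omega(0)$,
\[
a_1=\alpha-\langle g_0,y\rangle+\tfrac12y^\top(I-J)y-\tfrac13\langle g_2(y),y\rangle,\qquad
a_r=-\frac{\langle g_{r+1}(y),y\rangle}{r+2}\quad(2\le r<k),
\]
and $|a_k|\le(C\eps)^k|y|^{k+2}+e^{-cN}$. Set $a_k=0$ off the ball. The required bounds hold for $r\ge2$, by \eqref{eq:absorb}. It remains to verify \eqref{eq:adm}, which also gives the bound for $r=1$.

Let $m(y)=\nabla W(y)-g_0-Jy$. For all $y\in\R^q$,
\begin{equation}\label{eq:m}
|m(y)|\le C\eps(1+|y|^2),\qquad|m(y)-g_2(y)|\le C\eps^2(1+|y|^3).
\end{equation}
On the ball this is Taylor's formula. Off the ball it holds because $|m(y)|\le C|y|$ and $\eps|y|\ge c$. Integration by parts gives $\E\nabla W(Y)=0$ and $\E\{\nabla W(Y)\bar Y^\top\}=I$, where $\bar Y=Y-\E Y$. With Lemma~\ref{lem:core}(iv), these identities yield
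\[
|g_0|\le C\eps q,\qquad\|I-J-\E\{m(Y)\bar Y^\top\}\|\le e^{-cN}.
\]

Let $\tilde m$ be the map $g(y)-g_0-Jy$ composed with the projection onto the ball. Then $\E|m(Y)-\tilde m(Y)|^2\le e^{-cN}$ and $\|\nabla\tilde m(y)\|\le C\eps|y|$. The Poincar\'e inequality in (F1) gives $\var\langle\xi,m(Y)\rangle\le C\eps^2q$ for unit $\xi$. Hence $\|I-J\|\le C\eps\sqrt q$.

The quantity $\E\langle g_2(Y),Y\rangle$ is the inner product of the coefficient tensor of $g_2$ with $\E Y^{\otimes3}$. By Lemmas~\ref{lem:core}--\ref{lem:cgf}, each has norm at most $C\eps$, and so Frobenius norm at most $C\eps q$. Thus $|\E\langle g_2(Y),Y\rangle|\le C\eps^2q^2$, and \eqref{eq:m} gives $|\tr(I-J)|\le C\eps^2q^2$.

Finally, \eqref{eq:m} implies $|\log\omega-a_1|\le C\eps^2(1+|y|^4)$ on $\R^q$. So $\E\log\omega(Z)$ and $\E\log\omega(Y)$ are both $\alpha+O(\eps^2q^2)$. By Jensen's inequality, the first is nonpositive and the second is nonnegative. Hence $|\alpha|\le C\eps^2q^2$, which proves \eqref{eq:adm}. We record a consequence of these bounds and of $cI\le\nabla^2W\le CI$:
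\begin{equation}\label{eq:envelope}
e^{-C(q+|y|^2)}\le e^{-W(y)}\le e^{Ck-c|y|^2}\qquad(y\in\R^q).
\end{equation}

\emph{Step 2: the cumulant generating function.} Put $b(z)=\log\E e^{\langle z,Y\rangle}-|z|^2/2$. For $|z|\le\rho'$, a small constant multiple of $\sqrt N$, Lemma~\ref{lem:cgf} gives
\[
\Bigl|b(z)-\sum_{r<k}b_r(z)\Bigr|\le(C\eps)^k|z|^{k+2}+e^{-cN}\sum_{j\le k+1}(|z|/\sqrt k)^j\le(C\eps)^k\lambda(z)^{1+k/2}.
\]
By Theorem~\ref{thm:cum}, $b$ therefore equals an admissible function on this ball. The corresponding polynomial is $Q=Q_0+\dots+Q_{k-1}$. Moreover, $\E\,\omega(z+Z)=e^{b(z)}$. If $\rho'/\rho$ is small enough, then (F1) gives, for $|z|\le\rho'$,
\begin{equation}\label{eq:cut}
0\le e^{b(z)}-\E(\omega\ind_{|\cdot|\le\rho})(z+Z)\le\bigl(\E e^{2\langle z,Y\rangle}\bigr)^{1/2}\Prob(|Y|>\rho)^{1/2}\le e^{-cN}.
\end{equation}

\emph{Step 3: comparison of the polynomials.} Let $P=[e^a]$ with $a$ as in Step 1, and let $\Delta(z)=\E P(z+Z)-Q(z)$. The Hermite version of $\Delta$ is $P-e_k/\phi$. For $|\sigma|\le1$, apply Lemma~\ref{lem:exp} to $a$ at scale $(1+\sigma^2)^{1/2}$ and to $b$ at scale $|\sigma|$. With Jensen's inequality and \eqref{eq:cut}, this gives
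\[
\|\Delta(\sigma Z)\ind_{|\sigma Z|\le\rho'}\|_2\le(C\delta)^k.
\]
By (F3), the complementary event contributes at most $3^{3k/2}e^{-cN}\|\Delta(\sigma Z)\|_2\le\frac12\|\Delta(\sigma Z)\|_2$. So $\|\Delta(\sigma Z)\|_2\le(C\delta)^k$ for all $|\sigma|\le1$.

By Bernstein's inequality, a polynomial of degree $m$ that is bounded by one on $[-1,1]$ is bounded by $(1+\sqrt2)^m$ on the unit disc, and hence so are its coefficients. Apply this to the $L^2$-valued polynomial $\sigma\mapsto\Delta(\sigma Z)$. Each homogeneous part $\Delta_j$ of $\Delta$ then satisfies $\|\Delta_j\|_2\le(C\delta)^k$. The Hermite version of $\Delta_j$ is its orthogonal projection onto the Hermite polynomials of degree $j$, and so has no larger norm. Summing over $j\le3k$,
\begin{equation}\label{eq:PE}
\|P-e_k/\phi\|_2\le(C\delta)^k.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:L2} and \eqref{eq:PE}, $\int|e^{-W}-e_k|\le(C\delta)^k+\Prob(|Y|>\rho)$. With Lemma~\ref{lem:core}(iv), this proves \eqref{eq:tv}.

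For $|y|\le\rho$, the pointwise part of Lemma~\ref{lem:exp}, \eqref{eq:PE} and (F3) give
\[
|e^{-W(y)}-e_k(y)|\le(C\delta)^k\phi(y)\bigl\{e^{(q+|y|^2)/4}+(4/3)^{q/4}e^{|y|^2/6}\bigr\}\le(C\delta)^k.
\]
For $|y|>\rho$, \eqref{eq:envelope} gives $e^{-W(y)}\le e^{-cN}$. Since $\|e_k/\phi\|_2\le C^k$, (F3) also gives $|e_k(y)|\le C^ke^{-|y|^2/3}\le e^{-cN}$. This proves \eqref{eq:sup} under Condition G. Under Condition L,
\[
f_B(y)=\frac{\Prob(t\in B)}{\Prob(X\in B')}\,\Prob(X\in B'\mid Y=y)\,e^{-W(y)}.
\]
The ratio is $1+O(e^{-cN})$. For $|y|\le\rho$ the conditional probability is also $1-O(e^{-cN})$, by (F1), because the conditional mode of $X$ has norm at most $C(\rho+\sqrt p)\le R/2$. With \eqref{eq:envelope}, it follows that $\sup|f_B-e^{-W}|\le e^{-cN}$. This proves \eqref{eq:sup}, and the last assertion is immediate.
\end{proof}

\subsection{The posterior distribution function, and expansions of growing order}

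Taking half-lines in \eqref{eq:tv} gives an expansion of the distribution function to every order.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main} with $q=1$,
\[
\sup_y\Bigl|\Prob(\vartheta\le y)-\int_{-\infty}^ye_k\Bigr|\le(Ck/N)^{k/2}.
\]
\end{corollary}

Because the constants do not depend on $k$, we can also let the order grow.

\begin{corollary}\label{cor:window}
There is a constant $C_1$ with the following property. If Condition L or G holds at an order $k\ge2$ with $C_1q^2/N\le k\le N/C_1$, then the errors in \eqref{eq:tv} and \eqref{eq:sup} are at most $2^{-k}$. Moreover,
\[
\Bigl|\frac{e_k(y)}{f_B(y)}-1\Bigr|\le2^{-k/2}\qquad\text{whenever }q+|y|^2\le ck.
\]
\end{corollary}

\begin{proof}
We have $\delta^2\le2q^2/(kN)+2k/N\le4/C_1$, which gives the first claim. For $|y|\le\rho$, Step 4 and \eqref{eq:envelope} give $f_B(y)\ge\frac12e^{-C(q+|y|^2)}$. Divide \eqref{eq:sup} by this bound.
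\end{proof}

For an analytic model we may take $k=\lfloor N/C_1\rfloor$. The joint posterior of $cN$ parameters is then approximated with error $e^{-cN}$. The relative error for $f_B$ is also exponentially small, out to $c\sqrt N$ posterior standard deviations.

\subsection{Optimality of the error bound}

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,\tau>0$ with the following property. For all $N$ and $1\le q\le cN$ there is a posterior, with $p=q$ and $\psi$ linear, that satisfies Condition L for every $k\le cN$, and whose standardized density $f$ satisfies, for every $k\ge2$,
\begin{align}
\int|f-e_k|&\ge(c\delta)^k\qquad\text{if }\delta\le c,\label{eq:low1}\\
\int|f-e_k|&\ge(c\delta)^{k-1}-1.\label{eq:low2}
\end{align}
\end{theorem}

Thus Theorem~\ref{thm:main} is sharp at each order, up to the value of $C$. By \eqref{eq:low2}, the $L^1$ error is at least one if $k\le q^2/(CN)$ or $k\ge CN$, for a large $C$. So the window in Corollary~\ref{cor:window} is also sharp up to constants.

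\begin{proof}
\emph{Step 1: the size of the terms.} Let $\|Q\|_*$ be the $L^2(\phi)$ norm of the Hermite version of $Q$. The associated inner product is rotation invariant, and multiplication by $z_i$ is adjoint to $\partial_i$. Leibniz's rule therefore gives the identity of \citet{Reznick},
\[
\|b_1Q\|_*^2=\sum_\alpha\|(\partial^\alpha b_1)(\partial)Q\|_*^2/\alpha!.
\]
Take $Q=b_1^{m-1}$, and keep the terms with $|\alpha|=3$ and with $\alpha=0$. The former sum to $\|b_1\|_*^2\|Q\|_*^2$. Pairing with $b_1^{m-2}$ shows that the latter is at least $\|b_1^{m-1}\|_*^4/\|b_1^{m-2}\|_*^2$. The ratios $\|b_1^m\|_*^2/\|b_1^{m-1}\|_*^2$ thus increase by at least $\|b_1\|_*^2=\|\kappa_3\|_F^2/6$ at each step, and
\[
\|b_1^m\|_*^2\ge m!\,(\|\kappa_3\|_F^2/6)^m.
\]
Rotating so that $\|\kappa_3\|$ is attained on the first axis also gives $\|b_1^m\|_*^2\ge(3m)!\,(\|\kappa_3\|/6)^{2m}$. The part of $Q_m$ of degree $3m$ is $b_1^m/m!$. Consequently, if
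\begin{equation}\label{eq:skew}
\|\kappa_3\|_F\ge c\eps q,
\end{equation}
then $\|\kappa_3\|\ge c\eps$, and the Hermite component of $E_m$ of degree $3m$ has norm at least $(c\delta_m)^m$. The case $m=k-1$ and (F3) give $\int|e_k|\ge(c\delta)^{k-1}$. So \eqref{eq:skew} implies \eqref{eq:low2}.

\emph{Step 2: a posterior satisfying \eqref{eq:skew}.} By the usual net argument, a symmetrized Gaussian array of order three has, with positive probability, norm at most $C\sqrt q$ and Frobenius norm at least $cq^{3/2}$. So there is a symmetric $T$ with $\|T\|\le1$ and $\|T\|_F\ge c_Tq$, where $c_T$ is absolute. For a small absolute $\eta>0$, put
\[
u(t)=|t|^2/2+\eta\,T[t^3]e^{-|t|^2}.
\]
Cauchy's estimate on complex discs of radius one bounds the $j$th derivative of the second term by $C\eta\,j!$ on $\R^q$. Hence $u$ is convex and satisfies (L1) at every order, and (L2) follows from \S\,\ref{sec:tail}.

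The vector $X=\sqrt N\,t$ has potential $U(x)=Nu(\eps x)$, and
\[
\|\nabla^2U-I\|\le C\eta,\qquad\|\nabla^3U\|\le C\eta\eps,\qquad\|\nabla^3U(x)-6\eta\eps T\|\le C\eta\eps^3|x|^2.
\]
For a unit vector $\xi$, let $dX_\sigma=\{s\xi-\nabla U(X_\sigma)\}d\sigma+\sqrt2\,d\mathsf B_\sigma$, with $X_0$ distributed as $X$. As $\sigma\to\infty$, $\E X_\sigma$ converges to the gradient of the cumulant generating function of $X$ at $s\xi$. The first three derivatives of $X_\sigma$ in $s$ are uniformly bounded, as in Lemma~\ref{lem:marg}, so the second derivatives of $\E X_\sigma$ converge as well. At $s=0$, with primes denoting derivatives in $s$,
\[
\dot X'=\xi-\nabla^2U\,X',\qquad\dot X''=-\nabla^2U\,X''-\nabla^3U[X',X',\cdot\,].
\]
Thus $X'_\sigma=(1-e^{-\sigma})\xi+O(\eta)$ and $|X''_\sigma|\le C\eta\eps$. Replacing $\nabla^2U$ by $I$ in the second equation changes $X''$ by $O(\eta^2\eps)$. Taking expectations and using stationarity, we find that the third cumulant $\kappa_3^X$ of $X$ satisfies
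\[
\|\kappa_3^X+6\eta\eps T\|\le C\eta\eps(\eta+\eps^2q).
\]
Therefore $\|\kappa_3^X\|_F\ge\eta\eps q(6c_T-C\eta-C\eps^2q)\ge c\eps q$. Standardization changes this by a bounded factor, which proves \eqref{eq:skew}.

\emph{Step 3: small $\delta$.} Put $G=E_k+\dots+E_{2k-1}$. Theorem~\ref{thm:main} at order $2k$ and (F3) give
\[
\int|f-e_k|\ge3^{-6k}\|G\|_2-(C\delta)^{2k}.
\]
So for \eqref{eq:low1} it suffices to show that $\|G\|_2\ge(c\delta)^k$.

For $q=1$, take $u(t)=3t-9\log(1+t/3)$, which is convex and satisfies (L1). The posterior is a shifted gamma distribution with shape $9N+1$. It satisfies \eqref{eq:skew}, and all its standardized cumulants of order two or more are positive. All Hermite coefficients of every $E_m$ are then nonnegative, so $\|G\|_2\ge\|E_k\|_2\ge(c\delta)^k$.

For $q\ge2$, take the product of two posteriors from Step 2, of dimensions $\lceil q/2\rceil$ and $\lfloor q/2\rfloor$. The product satisfies Condition L and \eqref{eq:skew}. If the factors have terms $E'_m(y')$ and $E''_m(y'')$, then $E_m=\sum_iE'_{m-i}E''_i$. For $i\ge1$, the term $E''_i$ contains only Hermite degrees $i+2$ and higher. So the components of $G$ of degree zero and degree three in $y''$ are
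\[
\sum_{m=k}^{2k-1}E'_m\qquad\text{and}\qquad E''_1\sum_{m=k-1}^{2k-2}E'_m.
\]
Taking the difference of the two sums shows that
\[
\|G\|_2\ge\tfrac12\min(1,\|E''_1\|_2)\,\|E'_{k-1}-E'_{2k-1}\|_2.
\]
Here $\|E''_1\|_2\ge c\eps q\ge c\delta/\sqrt k$, and $\|E'_{k-1}\|_2\ge(c\delta)^{k-1}$ by Step 1. Theorem~\ref{thm:main} at orders $2k-1$ and $2k$, with (F3), gives $\|E'_{2k-1}\|_2\le(C\delta)^{2k-1}$. For small $\delta$, we conclude that $\|G\|_2\ge(c\delta)^k$.
\end{proof}

\section{Relationship to Existing Expansions}

For $p=q=1$, fixed $k$ and bounded $M$, Theorem~\ref{thm:main} gives the rate $n^{-k/2}$ of \citet{KK}. It extends that rate to nonlinear parameters of interest and to $cn$ nuisance parameters, with constants that are uniform in the order. Corollary~\ref{cor:window} adds control of the relative error, which their theorem does not provide.

In growing dimension, the Gaussian approximation at the mode has error of order $p/\sqrt n$ \citep{KGB}. Skewed corrections were developed by \citet{DPS}, with sharper bounds and higher-order versions by \citet{PK} and \citet{MY}. \citet{Kat} proves the Laplace expansion of an integral with remainder $(p^2/n)^L$, and \citet{TR} treat Laplace approximations to marginal posteriors under polynomial restrictions on $p$. \citet{Rosa} gives first-order bounds for functionals, and \citet{SaSu} identify limiting marginals in generalized linear models with $p$ proportional to $n$.

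The closest high-dimensional result is that of \citet{KatKat}. Under operator norm bounds on $2L+2$ derivatives, they approximate the joint posterior by a polynomial image of a Gaussian, with total variation error $O(p^{L+1}/n^L)$ for fixed $L$. They explain that no fixed number of additive terms can remove the dependence on $p^2/n$. Theorem~\ref{thm:sharp} is consistent with this, and Corollary~\ref{cor:window} shows that a growing number of terms does remove it. Our bounds reach $p=cn$, are exponentially small for analytic models, and for marginals do not involve $p$.

Their construction has advantages that ours does not. It is a probability measure, it is explicit in derivatives at the mode, and at fixed order it has better dependence on dimension for the joint posterior. The Edgeworth density \eqref{eq:ek} can be negative and requires the exact posterior cumulants. We do not address their computation, and we have not evaluated the constants numerically.

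\section{Examples}

\subsection{Checking the tail condition}\label{sec:tail}

Suppose that (L1) holds and that $M|\psi|\le(2+|t|)^m$ for a constant $m\ge1$, as is the case for linear $\psi$ with $m=1$. Suppose also that, for some $b>0$,
\begin{equation}\label{eq:growth}
Nu(t)\ge bN+\{p+1+m(k+2)\}\log(|t|/r_0)\qquad(|t|\ge r_0).
\end{equation}
The unnormalized integral in (L2) is then at most $C^kp\,e^{-bN}\operatorname{vol}(B)$. Since $u(t)\le|t|^2$ on $B$, integration over the ball of radius $\min(r_0,\sqrt b/2)$ shows that the normalizing constant is at least $C^{-p}e^{-bN/4}\operatorname{vol}(B)$. So (L2) holds with $\tau=b/2$ when $p+k\le cN$, where the constants now depend on $b$ and $m$. For linear $\psi$, the same computation on slices gives the density bound in the last sentence of Theorem~\ref{thm:main}.

If $v$ is convex, then $u(t)\ge r_0|t|/4$ for $|t|\ge r_0$, and \eqref{eq:growth} holds with $b=r_0^2/4$ when $p+k\le cN$. In fixed dimension, (L2) also follows from the usual separation of the average loglikelihood from its maximum, provided the prior is proper and gives $\psi$ a finite moment of order $k+2$.

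\subsection{Exponential families}

Consider independent observations from a $p$-dimensional natural exponential family, with a flat or conjugate prior; in the conjugate case, include the prior sample size in $n$. Let $S$ be the sufficient statistic of one observation, standardized under $\hat\theta$. Suppose that $\E\exp(|\langle\xi,S\rangle|/L)\le2$ for all unit $\xi$ and some $L\ge1$. Then
\[
v(\hat\theta+H^{-1/2}z)-v(\hat\theta)=\log\E e^{\langle z,S\rangle},
\]
and $|\E e^{\langle z,S\rangle}-1|\le1/2$ for complex $|z|\le c/L$. By Cauchy's estimate, (L1) holds at every order with $M=CL^3$ for any linear $\psi$. Since $v$ is convex, (L2) holds too.

All of our upper bounds therefore apply for $p\le cn/L^6$. The constant $L$ is absolute when $S$ has a log-concave density. It is also absolute for the precision matrix of a centered Gaussian sample in $\R^d$, where $\langle\xi,S\rangle$ is a standardized Gaussian quadratic form and $p=d(d+1)/2$.

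For regression likelihoods, $M$ depends on the design and can grow with $p$. The theorems still apply with $N=n/M^2$, but we do not claim the rate $n^{-k/2}$ in that case.

\subsection{The number of derivatives}

Fix $k\ge2$ and $\gamma\in(k+1,k+2)$, and let $u(t)=t^2/2+|t|^\gamma$. This function is convex and has $k+1$ continuous derivatives, the last of them H\"older continuous near zero. As $N\to\infty$, the standardized posterior density is
\[
\phi(y)\bigl[1-\eps^{\gamma-2}\{|y|^\gamma+P_2(y)\}\bigr]+O(\eps^{2\gamma-4})
\]
in $L^1$, where $P_2$ is a quadratic polynomial. The function $|y|^\gamma$ has positive $L^1(\phi)$ distance from the polynomials of degree at most $3k$. Hence the error of $e_k$ is at least $cN^{-(\gamma-2)/2}$, which is of larger order than $N^{-k/2}$. The $k+2$ derivatives of $u$ in (L1) therefore cannot be reduced to $k+1$, nor to the $k$ listed in the arXiv statement of \citet[Theorem~1]{KK}.

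\end{document}
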